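# The Value of Coded Placement in Large Cache-Aided Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how much a network with many users and a large library can gain by storing coded content in its caches. When each user caches a fraction $\mu$ of the library, the uncoded placement of Maddah-Ali and Niesen achieves rate $(1-\mu)/\mu$ over a shared link. For small $\mu$, the best published converse for arbitrary placement is only about half as large. We prove two converses in the large-network limit, neither of which restricts the placement. First, the rate $(1-\mu)/\mu$ is exactly optimal whenever the broadcast is a function of the requested files. The caches may mix any number of files, and every operation may be nonlinear. Second, with no assumption at all, the rate is at least $(1-\mu)^3/(1.35\mu)$. This reduces the gap for small caches from $2$ to $1.35$. Both converses extend to the degrees of freedom (DoF) of cache-aided interference networks. They follow from a new differential inequality for the entropy of the library given random collections of messages, caches, and files.

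## I. Introduction

Caches at the users allow a single transmission to serve many different requests. Maddah-Ali and Niesen [1] quantified this gain for an error-free shared link. Hachem, Niesen, and Diggavi [2] combined it with interference alignment and determined the DoF of the cache-aided interference network within a factor of $13.5$. They noted that an exact answer is hard to obtain because even the shared-link trade-off is unknown.

The main obstacle is coded placement. If the caches hold plain copies of file bits, the scheme of [1] is optimal for large libraries [3], [4]. If they hold arbitrary functions of the library, the known converses leave room for a scheme with half the rate [5]. This gap is widest when there are many users, each caching a small fraction of the library, which is also where coded caching helps most.

In this paper, we let the numbers of users and files grow with this fraction fixed. The results (Section III) lead to three conclusions.

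1. Coding the caches gives no gain unless the server also transmits information about files that nobody requested.
2. Even if the server does so, it gains at most a factor of $1.35$ when the caches are small.
3. With many receivers and small caches, the separation architecture of [2] is within a factor of $1.35$ of the optimal DoF. It is asymptotically optimal among schemes whose transmissions use only the requested files.

We do not show that the scheme of [1] is exactly optimal among all schemes. That question remains open.

### Related Work

Coded placement is known to help when the library is small relative to the number of users [6]–[8]. For general parameters, the gap of $12$ in [1] was reduced to $4$ in [9] and to $2.315$ in [11]. Yu, Maddah-Ali, and Avestimehr [5] reduced it to $2.00884$, and to $2$ for large libraries. For large libraries they also obtained the exact trade-off for up to five users and for the upper half of the memory range. Recent work still quotes the factor $2$ as the best general guarantee [12].

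Cache-aided interference channels were introduced in [13]. Caches at both ends were studied in [14] for one-shot linear delivery, in [15] without coding across files, and in [2] without restrictions.

Several ingredients of our proofs have precedents. With no earlier messages revealed, our main inequality is the step behind the converses of [10] and [5], which add one user at a time. Our averaging over revealed files resembles the triangular counting used for exact-repair regenerating codes [16], [17]. The idea that a message hiding a user's request forces that user to store more underlies lower bounds for private information retrieval with preprocessing [18]. Differentiating an entropy in an erasure probability is the device behind the area theorem [19].

### Organization

Section II describes the problem, and Section III states the results. Section IV introduces the entropy profile and proves the main inequality. Sections V and VI derive the two converses from it. Section VII discusses what remains open. Two verifications are deferred to the appendices.

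## II. Problem Setting

A library consists of $N$ independent files $W_1,\dots,W_N$, each uniform over $F$ bits. There are $K$ users. In the *placement phase*, user $k$ stores $Z_k$, an arbitrary function of the library with at most $\mu NF$ bits, where $0<\mu<1$. In the *delivery phase*, the users announce demands $\mathbf d\in[N]^K$, and user $k$ must recover $W_{d_k}$.

**Shared link.** The server broadcasts a function $X_{\mathbf d}$ of the library with at most $RF$ bits. The rate $R$ is achievable if the error probability can be made to vanish for every $\mathbf d$ as $F\to\infty$. The infimum of achievable rates is $R^\star$.

We call the delivery *local* if $X_{\mathbf d}$ is a function of $(W_{d_1},\dots,W_{d_K})$. This function is otherwise arbitrary, and so are the placement and the decoders. The optimal rate under local delivery is $R^\star_{\rm loc}$.

**Interference network.** As in [2], there are $K_t$ transmitters, each caching $M_tF$ bits, with $K_tM_t\ge N$. Over $T$ channel uses, user $k$ receives

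$$y_k(t)=\sum_{j=1}^{K_t}h_{kj}(t)x_j(t)+z_k(t).$$

The noise is standard Gaussian, and the inputs obey $\|\mathbf x_j\|^2\le T\cdot\mathsf{SNR}$. The gains are iid and continuously distributed, independent of the library, and known to all nodes. We assume $\mathbb E\log(1+|h_{kj}(t)|)<\infty$.

The quantity $\mathsf{DoF}$ is the high-SNR limit of the largest achievable $F/T$ divided by $\frac12\log\mathsf{SNR}$. Delivery is local if the inputs depend on the library only through the requested files.

**Normalized entropies.** Our converses use only the nonnegativity of conditional mutual information. We therefore measure entropy in files and pass to the limit at the outset.

*Definition 1.* A *system of rate $R$* is a polymatroid $H$ on the symbols $W_a$, $Z_k$, and $X_{\mathbf d}$ such that, for all $\mathcal A\subseteq[N]$, $k$, and $\mathbf d$,

$$H(W_{\mathcal A})=|\mathcal A|,\qquad H(Z_k)\le\mu N,\qquad H(X_{\mathbf d})\le R,$$

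$$H(Z_k,X_{\mathbf d}\mid W_{[N]})=0,\qquad H(W_{d_k}\mid X_{\mathbf d},Z_k)=0. \tag{1}$$

It is *local* if in addition $H(X_{\mathbf d}\mid W_{d_1},\dots,W_{d_K})=0$.

**Lemma 1.** *An achievable shared-link rate $R$ gives a system of rate $R$. The interference network gives a system of rate $K_t/\mathsf{DoF}$. In both cases, local delivery gives a local system.*

The proof is in Appendix A.

## III. Main Results

Throughout, $\mu$ is fixed, and limits are taken as $K$ and $N$ tend to infinity at arbitrary relative speeds.

For an integer $\kappa\le\mu K$, the scheme of [1] achieves rate $(K-\kappa)/(\kappa+1)$. It transmits sums of parts of requested files, so its delivery is local. Taking $\kappa=\lfloor\mu K\rfloor$ gives

$$\limsup R^\star\le\limsup R^\star_{\rm loc}\le\frac{1-\mu}{\mu}. \tag{2}$$

Our first result shows that no placement improves on this under local delivery.

**Theorem 1.** *For every $\mu\in(0,1)$,*

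$$\lim R^\star_{\rm loc}=\frac{1-\mu}{\mu}.$$

The second result removes the assumption on the delivery.

**Theorem 2.** *For every $\mu\in(0,1)$,*

$$\liminf R^\star\ge\frac{(1-\mu)^3}{1.35\,\mu}.$$

The ratio between (2) and this bound is $1.35/(1-\mu)^2$. It is below $2$ for $\mu\le0.17$ and tends to $1.35$ as $\mu\to0$, whereas the ratio given by [5] tends to $2$. For example, at $\mu=0.01$ the achievable rate is $99$. The bounds of [5] give about $50$, and Theorem 2 gives more than $71$.

Both theorems are proved for the systems of Definition 1, so they also apply to the interference network.

**Theorem 3.** *Fix $K_t$, and let $M_t\ge N/K_t$ be arbitrary. Then*

$$\frac{(1-\mu)^3}{1.35\,K_t\mu}-o(1)\le\frac1{\mathsf{DoF}}\le\bigl(1+(K_t-1)\mu\bigr)\frac{1-\mu}{K_t\mu}+o(1).$$

*Under local delivery, the upper bound still holds and the lower bound improves to $(1-\mu)/(K_t\mu)-o(1)$.*

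*Proof.* The lower bounds follow from Lemma 1 and Sections V and VI. The scheme of [2, Section IV] is local, and for an integer $\kappa\le\mu K$ it achieves

$$\frac1{\mathsf{DoF}}\le\frac{K_t-1+K/(\kappa+1)}{K_t}\Bigl(1-\frac\kappa K\Bigr).$$

Take $\kappa=\lfloor\mu K\rfloor$. ∎

As $K_t\mu\to0$, the gap in Theorem 3 tends to $1.35$ in general and to $1$ under local delivery.

## IV. The Entropy Profile

We track the entropy of the library as messages, caches, and files are revealed. A message is correlated with the pair formed by a user's cache and requested file. To show that a cache is large, we would like to add up this correlation over many messages. However, supplying a new requested file with every message costs as much as it gains.

We therefore make each user draw its demands from a small pool of files, which is supplied only once. The demands then repeat, and we must show that repetition does not weaken the correlation. This holds because a message of bounded entropy cannot be sensitive to the situation of each of many users.

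### A. Construction

Fix a system, a number $\delta\in(0,1)$, and an integer $n\le N$. We require $n=N$ unless the system is local. Put $n_0=\lceil\delta n\rceil$. For $s\ge0$ and $\tau\in[0,1]$, make the following random choices.

1. Label the users $1,\dots,K$ in a uniformly random order, and choose a uniformly random set $\mathcal A$ of $n$ files.
2. For each user $k$ and each $i\in[n_0]$, draw $\pi_k(i)$ independently and uniformly from $\mathcal A$. Set
$$Y_k=(Z_k,W_{\pi_k(1)},\dots,W_{\pi_k(n_0)}).$$
For $\mathbf i\in[n_0]^K$, let $X(\mathbf i)$ be the message for the demands $d_k=\pi_k(i_k)$.
3. Draw a Poisson number, with mean $sn$, of independent uniform index vectors in $[n_0]^K$. Let $G$ be the collection of their messages.
4. Hide each file of $\mathcal A$ independently with probability $\tau$. Let $V$ be the collection of files of $\mathcal A$ that are not hidden.

These choices only select the symbols that enter $H$, and $\mathbb E$ denotes the average over them. Every message $X(\mathbf i)$ is determined by $W_{\mathcal A}$. The *entropy profile* is

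$$y_u(s,\tau)=\frac1n\,\mathbb E\,H(W_{\mathcal A}\mid G,Y_{[u]},V),\qquad 0\le u\le K.$$

Let $\mathbf i$ be one more uniform index vector. Differentiating the Poisson and Bernoulli averages gives

$$x_u:=-\partial_sy_u=\mathbb E\,H\bigl(X(\mathbf i)\mid G,Y_{[u]},V\bigr), \tag{3}$$

$$h_u:=\partial_\tau y_u=\frac1n\,\mathbb E\sum_{a\in\mathcal A}H\bigl(W_a\mid G,Y_{[u]},V\setminus\{W_a\}\bigr). \tag{4}$$

Thus $0\le x_u\le R$ and $0\le h_u\le1$. Conditioning reduces entropy, so $x_u$ is nonincreasing in $s$ and $u$, and $h_u$ is nondecreasing in $\tau$. In particular, $y_u$ is convex in $s$ and in $\tau$. Also, $y_u(s,0)=0$ and $y_0(0,\tau)=\tau$.

### B. The Main Inequality

**Lemma 2.** *For $u<K$ and $\tau>0$,*

$$x_u(s,\tau)-x_{u+1}(s,\tau)\ge h_{u+1}(s,\tau)-\Delta,$$

*where*

$$\Delta=\frac{Re^{s/\delta}}{\tau}\Bigl(\frac1{K-u}+\varepsilon_n\Bigr)^{1/2},\qquad \varepsilon_n=\Bigl(1+\frac1n\Bigr)e^{s/(\delta^2n)}-1.$$

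*Proof.* Write $X=X(\mathbf i)$ and $\varphi=H(X\mid G,Y_{[u]},V)$. This is a function of the random choices, with values in $[0,R]$ and mean $x_u$.

For $j>u$, let $E_j$ be the event that the file $\pi_j(i_j)$ is hidden and that no index vector of $G$ has $j$th coordinate $i_j$. Its probability is

$$q=\tau e^{-sn/n_0}\ge\tau e^{-s/\delta}.$$

The same value holds conditionally on $\mathcal A$, the user order, $\pi$, and $\mathbf i$.

*Step 1: Conditioning on $E_j$ has little effect.* For distinct $j,k>u$,

$$\mathbb P(E_j\cap E_k)=\Bigl(\tau^2+\frac{\tau-\tau^2}{n}\Bigr)e^{-2sn/n_0+sn/n_0^2}\le q^2+\varepsilon_n.$$

The average of the $K-u$ indicators $\mathbf 1_{E_j}$ therefore has variance at most $1/(K-u)+\varepsilon_n$. The random user order makes $\operatorname{Cov}(\varphi,\mathbf 1_{E_j})$ the same for all $j>u$. Applying the Cauchy–Schwarz inequality to $\varphi$ and the average indicator gives

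$$\mathbb E[\varphi\mid E_j]-x_u=\frac{\operatorname{Cov}(\varphi,\mathbf 1_{E_j})}{q}\le\Delta. \tag{5}$$

*Step 2: Decoding.* Let $j=u+1$ and $a=\pi_j(i_j)$. Obtain $G^-$ from $G$ by deleting the messages whose index vector has $j$th coordinate $i_j$. Put

$$C=(G^-,Y_{[u]},V\setminus\{W_a\}).$$

The points of the Poisson process in disjoint sets are independent, and files are hidden independently. These deletions therefore produce exactly the conditional law given $E_j$, so that $\mathbb E\,H(X\mid C)=\mathbb E[\varphi\mid E_j]$.

User $j$ decodes $W_a$ from $X$ and $Z_j$. By (1),

$$H(X\mid C,Z_j,W_a)=H(X\mid C,Z_j)-H(W_a\mid C,Z_j)\le H(X\mid C)-H(W_a\mid C,Z_j).$$

Since $Y_j$ contains $Z_j$ and $W_a$, it follows that

$$x_{u+1}\le\mathbb E\,H(X\mid C,Z_j,W_a)\le\mathbb E[\varphi\mid E_j]-\mathbb E\,H(W_a\mid C,Z_j). \tag{6}$$

*Step 3: The requested file is a typical file.* None of $G^-$, $Y_{[u]}$, and $Z_j$ uses the entry $\pi_j(i_j)$. Replace this entry by an independent uniform element of $\mathcal A$, and let $G'$ and $Y'_j$ be the resulting versions of $G$ and $Y_j$. They contain $G^-$ and $Z_j$, so

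$$H(W_a\mid C,Z_j)\ge H\bigl(W_a\mid G',Y_{[u]},Y'_j,V\setminus\{W_a\}\bigr).$$

The modified choices have the original law, and given these choices $a$ is uniform on $\mathcal A$. By (4), the right-hand side has mean $h_{u+1}$. Combining this with (5) and (6) proves the lemma. ∎

### C. The Large-Network Limit

Only two functions of the profile will be needed:

$$f_u(s)=y_u(s,1),\qquad \Phi_u(s)=\int_0^1y_u(s,\tau)\,d\tau.$$

For a function $\phi(s,u)$, or $\phi_u(s)$, write

$$\square_{[s,s']\times[u,u']}\,\phi=\phi(s,u)-\phi(s',u)-\phi(s,u')+\phi(s',u').$$

We use the convention $0/0=0$.

**Lemma 3.** *Take a sequence of systems with the same $\mu$, $R$, and $\delta$, in which $K,n\to\infty$. Along a subsequence, $f_u$ and $\Phi_u$ converge locally uniformly for every $u$. The limits have the following properties.*

*(a) They are continuous, nonnegative, and nonincreasing in $s$ and $u$. Each $f_u$ is convex with slope at least $-R$. Moreover,*

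$$f_0(0)=1,\qquad \Phi_0(0)=\tfrac12,\qquad \tfrac12f_u^2\le\Phi_u\le\tfrac12f_u.$$

*(b) For $0\le s\le s'$,*

$$\square_{[s,s']\times[u,u+1]}\,f\ge\int_s^{s'}\frac{f_{u+1}^2}{2\Phi_{u+1}}, \tag{7}$$

$$\square_{[s,s']\times[u,u+1]}\,\Phi\ge\int_s^{s'}f_{u+1}. \tag{8}$$

*(c) If $n=N$, then $f_u(s)$ is convex in $u$, and $f_u-f_{u+1}\le\mu+\delta$.*

*Proof.* The functions take values in $[0,1]$ and are $R$-Lipschitz. The Arzelà–Ascoli theorem and a diagonal argument give the subsequence.

Convexity in $\tau$ gives

$$\bigl(f_u(s)-(1-\tau)h_u(s,1)\bigr)_+\le y_u(s,\tau)\le\tau f_u(s).$$

At $\tau=0$ this implies $f_u(s)\le h_u(s,1)$. Integrating over $\tau$ then gives $\Phi_u\le f_u/2$ and

$$h_u(s,1)\ge\frac{f_u(s)^2}{2\Phi_u(s)}. \tag{9}$$

Together with $h_u\le1$ and the properties in Section IV-A, this proves (a).

Since $x_u\ge x_{u+1}$ and $h_{u+1}\le1$, we may replace $\Delta$ in Lemma 2 by $\min\{\Delta,1\}$. This error is bounded and tends to zero for every $s$ and every $\tau>0$. To obtain (7), set $\tau=1$, use (9), integrate over $s$, and apply Fatou's lemma. To obtain (8), integrate over both $s$ and $\tau$, using $\int_0^1h_{u+1}\,d\tau=f_{u+1}$.

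If $n=N$, every $Y_k$ is determined by $W_{\mathcal A}$. Hence

$$f_u-f_{u+1}=\frac1N\,\mathbb E\,H(Y_{u+1}\mid G,Y_{[u]})\le\mu+\frac{n_0}{N}.$$

This difference is nonincreasing in $u$ because the user order is random. This proves (c). ∎

## V. Optimality under Local Delivery

Under local delivery we can confine all demands to a small random part of the library. On such a part, any cache holds at most about a fraction $\mu$ of each file, however it is coded. One user's profile is then enough for a tight bound.

*Proof of Theorem 1.* By (2), only the converse is needed. Suppose there are local systems of rate $R$ with $K,N\to\infty$. Choose $\alpha,\delta>0$ so small that

$$c:=\frac{\mu}{1-\alpha}<1-\delta,$$

and use the profile with $n=\lceil\alpha N\rceil$.

List all $N$ files in a uniformly random order as $W_{(1)},\dots,W_{(N)}$. The numbers

$$\mathbb E\,I\bigl(Z_1;W_{(i)}\mid W_{(1)},\dots,W_{(i-1)}\bigr)$$

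sum to at most $\mu N$. They are nondecreasing in $i$, because the files are independent and the order is random. Each of the first $n$ is therefore at most $\mu N/(N-n+1)\le c$.

Given the number of hidden files, the files of $V$ followed by the hidden files can be taken as the first $n$ entries of such a list. On average $\tau n$ files are hidden, so

$$y_0(0,\tau)-y_1(0,\tau)\le\frac{\mathbb E\,I(W_{\mathcal A};Z_1\mid V)+n_0}{n}\le c\tau+\frac{n_0}{n}.$$

Now pass to the limit of Lemma 3, and put $v=f_1(0)$. Then

$$v\ge1-c-\delta>0,\qquad \Phi_0(0)-\Phi_1(0)\le\frac c2+\delta. \tag{10}$$

In (7), take $u=s=0$, divide by $s'$, and let $s'\downarrow0$. Using $\Phi_1\le f_1/2$, we obtain

$$-f_1'(0^+)\le R-\frac{v^2}{2\Phi_1(0)}\le R-v.$$

By convexity, $f_1(s)\ge v-(R-v)s$.

Next apply (8) with $u=s=0$ and let $s'\to\infty$. Since $\Phi_0\ge\Phi_1$, (10) gives

$$\frac c2+\delta\ge\int_0^\infty f_1(s)\,ds\ge\frac{v^2}{2(R-v)}.$$

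Here $R>v$, since otherwise the integral diverges. Thus $R\ge v+v^2/(c+2\delta)$. Using the lower bound on $v$ in (10) and letting $\alpha,\delta\to0$ yields

$$R\ge(1-\mu)+\frac{(1-\mu)^2}{\mu}=\frac{1-\mu}{\mu}.\qquad\blacksquare$$

## VI. Converse for Arbitrary Schemes

Without locality we must use the whole library, and (10) no longer holds. We use instead the symmetry between messages and caches in (7) and (8). The entropy falls at rate at most $R$ in the direction of $s$, and at most about $\mu$ in the direction of $u$. The next lemma shows that these two rates cannot both be small. Its proof is at the end of the section. All derivatives in this section are right derivatives.

**Lemma 4.** *Let $f,\Psi:[0,\infty)^2\to[0,\infty)$ be continuous and nonincreasing in each variable, with $\Psi>0$ wherever $f>0$. Put $g=f^2/(2\Psi)$. Suppose that $f$ is convex in each variable and that $\square f\ge0$ on every rectangle. Suppose also that, for some constants $x,z$ and all $s,u\ge0$,*

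$$\square_{[0,s]\times[0,u]}\,\Psi\ge\int_0^s\!\!\int_0^uf, \tag{11}$$

$$-\partial_sf(s,u)\le x-\int_0^ug(0,v)\,dv,\qquad -\partial_uf(s,u)\le z-\int_0^sg(v,0)\,dv. \tag{12}$$

*Then $2.7\,xz\,\Psi(0,0)\ge f(0,0)^3$.*

*Proof of Theorem 2.* Suppose there are systems of rate $R$ with $K,N\to\infty$. Apply Lemma 3 with $n=N$ and $\eta=\mu+\delta<1$. Extend $f_u(s)$ and $\Phi_u(s)$ to real $u$ by linear interpolation, and call the results $\tilde f(s,u)$ and $\Psi(s,u)$. Put

$$f=(\tilde f-\eta)_+,\qquad g=\frac{f^2}{2\Psi}.$$

For $k\le u\le k+1$, Lemma 3 gives $f(s,u)\le f_{k+1}(s)$ and $\Psi(s,u)\ge\Phi_{k+1}(s)$. Thus (7) and (8) imply that, on every rectangle,

$$\square\tilde f\ge\iint g,\qquad \square\Psi\ge\iint f. \tag{13}$$

The second inequality gives (11).

The function $\tilde f$ is monotone, convex in each variable, and has nonnegative mixed differences. These properties pass to $f$, because $t\mapsto(t-\eta)_+$ is convex and nondecreasing. Lemma 3(a) shows that $\Psi>0$ wherever $f>0$, so $g$ is lower semicontinuous.

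Apply the first inequality in (13) to $[0,\epsilon]\times[0,u]$, divide by $\epsilon$, and let $\epsilon\downarrow0$. Convexity and Fatou's lemma give

$$-\partial_sf(s,u)\le-\partial_s\tilde f(0,u)\le R-\int_0^ug(0,v)\,dv.$$

The rectangles $[0,s]\times[0,\epsilon]$ give the other half of (12), with constant $\eta$.

Lemma 4 now applies with $x=R$, $z=\eta$, $\Psi(0,0)=1/2$, and $f(0,0)=1-\eta$. It gives $1.35R\eta\ge(1-\eta)^3$. Let $\delta\to0$. ∎

*Proof of Lemma 4.* We may assume $f(0,0)>0$. Then (12) forces $x,z>0$.

*Step 1: Reduction to the symmetric case.* For $\alpha,\gamma>0$, the functions $f(\alpha s,\gamma u)$ and $\Psi(\alpha s,\gamma u)/(\alpha\gamma)$ satisfy the hypotheses with constants $\alpha x$ and $\gamma z$. The product $xz\Psi(0,0)$ is unchanged. We may therefore assume $x=z=f(0,0)$.

Next, replace $f$ and $\Psi$ by their averages with their transposes. The hypotheses still hold, since $f^2/\Psi$ is jointly convex in $(f,\Psi)$. So we may assume that $f$ and $\Psi$ are symmetric. It now suffices to prove

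$$x\ge\tfrac32f(0,0)-1.35\,\Psi(0,0), \tag{14}$$

because with $x=z=f(0,0)$ this is the claimed inequality.

Letting $s\to\infty$ in (11) and using $\Psi(s,0)\ge\Psi(s,u)$, we get

$$0\le\Psi(0,u)\le\Psi(0,0)-\int_0^u\!\!\int_0^\infty f(s,v)\,ds\,dv. \tag{15}$$

In particular, $f$ is integrable.

*Step 2: A lower bound from the diagonal.* Let $D(u)=f(u,u)$ and $P=-D'/2$. The increments of $f$ along either axis are nondecreasing in both coordinates, so $D$ is convex. It tends to zero because $f$ is monotone and integrable. Hence there is a finite nonnegative measure $\sigma$ on $(0,\infty)$ with

$$P(u)=\sigma((u,\infty)),\qquad D(u)=2\int(m-u)_+\,\sigma(dm).$$

By symmetry and $\square f\ge0$,

$$D(u)-D(u+\epsilon)\le2\bigl[f(u,u)-f(u+\epsilon,u)\bigr].$$

Thus $P(u)\le-\partial_sf(u,u)$. Together with (12), this gives

$$x\ge P(u)+\int_0^ug(0,v)\,dv. \tag{16}$$

Together with convexity in $s$, it gives $f(s,u)\ge D(u)+(u-s)P(u)$ for $s\le u$. By symmetry, for all $s$ and $u$,

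$$f(s,u)\ge\int(2m-s-u)\,\mathbf 1\{m>\max(s,u)\}\,\sigma(dm). \tag{17}$$

Inserting (17) into (15) yields

$$\Psi(0,u)\le\Psi(0,0)-\int\Bigl[m^3-\frac m2(m-u)_+(2m-u)\Bigr]\sigma(dm). \tag{18}$$

Letting $u\to\infty$, we also obtain

$$\int m^3\,\sigma(dm)\le\Psi(0,0). \tag{19}$$

*Step 3: Averaging.* Let

$$\psi(u)=(1-u)\bigl(1-u+\tfrac58u^2\bigr)$$

on $[0,1]$, and let $\psi(u)=0$ for $u>1$. Define

$$w=\bigl(1-\tfrac u2\bigr)^2\psi,\qquad a=2.64\bigl(1-\tfrac u2\bigr)\psi,\qquad b=\tfrac12(2.64)^2\,\psi.$$

On $[0,1]$ we have $\psi'(u)=-2+\frac{13}4u-\frac{15}8u^2<0$. So these functions are nonnegative, and $w$ decreases from $1$ to $0$. Also $a^2=2bw$, so the arithmetic–geometric mean inequality gives $wg\ge af-b\Psi$.

Integrating (16) against the probability density $-w'$ gives

$$x\ge\int(1-w(m))\,\sigma(dm)+\int_0^1\bigl[a(u)f(0,u)-b(u)\Psi(0,u)\bigr]\,du.$$

Bound $f(0,u)$ by (17) and $\Psi(0,u)$ by (18). Then add (19) with the nonnegative multiplier $1.35-\int_0^1b=0.0069$. The result is

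$$x\ge\int Q(m)\,\sigma(dm)-1.35\,\Psi(0,0),$$

where

$$Q(m)=1-w(m)+\int_0^ma(u)(2m-u)\,du-\frac m2\int_0^mb(u)(m-u)(2m-u)\,du+1.35\,m^3. \tag{20}$$

Appendix B shows that $Q(m)\ge3m$ for all $m\ge0$. Since $2\int m\,\sigma(dm)=D(0)=f(0,0)$, inequality (14) follows. ∎

## VII. Discussion

Theorem 1 shows that, in a large network, no placement beats the uncoded one if the server uses only the requested files. Theorem 2 limits what can be gained by using the others. Any scheme that improves on $(1-\mu)/\mu$ in this limit must broadcast information about unrequested files, for example as keys that unlock coded cache contents.

Two questions remain. The first is whether such transmissions help at all, that is, whether Theorem 1 holds for $R^\star$. The constant $1.35$ comes from a convenient choice of weights in (20), and we do not claim that it is optimal.

The second concerns a fixed number of users. The error in Lemma 2 vanishes only as $K\to\infty$, so our results do not settle any individual value of $K$.

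## Appendix A: Proof of Lemma 1

For the shared link, divide all joint entropies by $F$. There are finitely many of them, and they lie in $[0,N]$. They therefore converge along a subsequence of the schemes, and the limit is a polymatroid. The decoding condition in (1) follows from Fano's inequality. The other conditions are immediate.

For the interference network, let $\mathbf H$ denote the gains over the block. Let $X_{\mathbf d}$ consist of the integer parts of all channel inputs under demand $\mathbf d$. Given $\mathbf H$, this is a function of the library, and of the requested files alone if delivery is local. Counting the integer points allowed by the power constraint gives

$$H(X_{\mathbf d}\mid\mathbf H)\le K_tT\bigl(\tfrac12\log(1+\mathsf{SNR})+c_1\bigr)$$

for an absolute constant $c_1$.

After the contribution of the integer parts is subtracted, the noiseless part of $y_k(t)$ has magnitude at most $\sum_j|h_{kj}(t)|$. The Gaussian maximum-entropy bound gives

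$$I(W_{d_k};\mathbf y_k\mid X_{\mathbf d},Z_k,\mathbf H)\le\frac T2\,\mathbb E\log\Bigl(1+\Bigl(\sum_j|h_{kj}(1)|\Bigr)^2\Bigr)=c_2T,$$

where $c_2$ is finite and does not depend on $\mathsf{SNR}$. By Fano's inequality,

$$H(W_{d_k}\mid X_{\mathbf d},Z_k,\mathbf H)\le c_2T+o(F).$$

Condition all entropies on $\mathbf H$ and divide them by $F$. Along subsequences, let $T\to\infty$ at rates approaching the optimum, and then let $\mathsf{SNR}\to\infty$. We have $T/F\to0$ and $\frac{T}{2F}\log\mathsf{SNR}\to1/\mathsf{DoF}$. The limit is therefore a system of rate $K_t/\mathsf{DoF}$. ∎

## Appendix B: The Inequality $Q(m)\ge3m$

All decimals below are exact. For $0\le m\le1$, direct integration gives

$$w(m)=1-3m+3.875m^2-2.75m^3+1.03125m^4-0.15625m^5,$$

$$\int_0^ma(u)(2m-u)\,du=3.96m^2-4.4m^3+2.8875m^4-1.1385m^5+0.1925m^6,$$

$$\frac m2\int_0^mb(u)(m-u)(2m-u)\,du=1.452m^4-0.8712m^5+0.33033m^6-0.0726m^7.$$

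Consequently,

$$Q(m)-3m=m^2\bigl(0.085-0.3m+0.40425m^2-0.11105m^3-0.13783m^4+0.0726m^5\bigr).$$

The factor in parentheses equals $\sum_{j=0}^5e_jm^j(1-m)^{5-j}$ with

$$(e_0,\dots,e_5)=(0.085,\ 0.125,\ 0.05425,\ 0.1517,\ 0.07782,\ 0.01297).$$

It is therefore positive on $[0,1]$.

For $m\ge1$, we use the following integrals over $[0,1]$:

$$\int a=0.86625,\qquad \int ua=0.231,$$

$$\int b=1.3431,\qquad \int ub=0.3993,\qquad \int u^2b=0.18876.$$

They give

$$Q(m)-3m=0.0069m^3+0.59895m^2-1.36188m+0.769\ge0.60585m^2-1.36188m+0.769.$$

The last quadratic is positive, because $1.36188^2<1.86<4\cdot0.60585\cdot0.769$. ∎
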